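# Courcelle's theorem for optimality predicates with external variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gima extended Courcelle's theorem by predicates "$Y$ is an optimal solution of $\beta(Y)$". He also showed that letting $\beta$ depend on an external set $X$ makes model checking hard for every level of the polynomial hierarchy. We prove a tractability theorem that allows arbitrary external variables. Model checking takes linear time on a clique-width expression, parameterized by the formula, the width, and a number $\sigma$ that measures how the optimum value couples the two sides of a cut. Gima's theorem falls under the case $\sigma=1$. In general, $\sigma$ is bounded exactly when the predicates admit bounded-state dynamic programs on the expression, and our algorithm finds these programs itself. Consequently, one external vertex variable can always be allowed, and deletion to a unique minimum vertex cover is fixed-parameter tractable by treewidth alone. We also prove a dichotomy for all CMSO-definable restrictions on the external variables.

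## 1. Introduction

### 1.1 The logic

Graphs are finite and simple, and may carry vertex colours. We write $n$ and $m$ for the numbers of vertices and edges. $\mathsf{CMSO}_2$ means $\mathsf{CMSO}_1$ on the incidence graph. Element variables are treated as singleton sets.

A value of a tuple of $j$ set variables is a map $z\colon V\to\{0,1\}^j$. An *objective* is a function $f(z)=\sum_v f_v(z(v))$, whose integer tables $f_v$ are part of the input. As in [1], arithmetic operations have unit cost.

The logic $\mathsf{OptCMSO}$ extends $\mathsf{CMSO}$ by one rule. If $\beta(\bar X,\bar Y)$ is a formula with all free variables displayed, and $f$ is an objective in these variables, then
$$\bar Y\in\operatorname{Argmin}_f(\beta\mid \bar X)$$
is a formula, called an *optimality atom*. Atoms may be nested.

The variables $\bar X$ are *external*, and a value $x$ of $\bar X$ is a *scenario*. Put
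$$\operatorname{opt}(x)=\min\{f(x,y): G\models\beta(x,y)\},$$
and call $x$ *feasible* if this value is finite. The atom holds at $(x,y)$ if $\beta(x,y)$ holds and $f(x,y)=\operatorname{opt}(x)$.

Gima's ranked operator $\operatorname{Argmin}^{+i}$, which selects the $(i+1)$-st smallest value, is an abbreviation. It equals $\operatorname{Argmin}_f(\beta_i\mid\bar X)$, where $\beta_0=\beta$ and $\beta_{j+1}=\beta_j\wedge \bar Y\notin\operatorname{Argmin}_f(\beta_j\mid\bar X)$. So his logics $\mathsf{Am}_k\mathsf{CMSO}$ lie in the fragment with no external variables.

### 1.2 Best previous results

The classical theorems [2, 3, 4] optimize one objective over a CMSO-definable family. The following results go further.

- **Gima [1]** solves $\mathsf{Am}_k\mathsf{CMSO}_1$ in time $g(|\varphi|,k,\mathrm{cw})\,n^2$, and $\mathsf{Am}_k\mathsf{CMSO}_2$ in time $g(|\varphi|,k,\mathrm{tw})\,n^2$. The time is linear if a decomposition is given. With one external set variable, he proves hardness for every level of the polynomial hierarchy on trees of depth four.
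- **Chakraborty, Ordyniak and Siebertz [5]** treat one particular atom with external variables: "$P$ is a shortest path from $u$ to $v$". They prove fixed-parameter tractability by clique-width (or treewidth) plus *cycle-basis length*. This is the least $\ell$ such that the cycles of length at most $\ell$ generate the binary cycle space. They also treat other metric predicates, which we do not consider.
- **Dreier, Ganian and Hamm [6]** give approximation schemes and XP algorithms for a logic with restricted weight comparisons.

### 1.3 New results

Fix $A\subseteq V$. Write a scenario as $x=ab$, where $a$ and $b$ are its restrictions to $A$ and $V\setminus A$. A *rectangle* is a set $P\times P'=\{ab:a\in P,\ b\in P'\}$.

**Definition.** The *separability number* $\operatorname{sep}_A(\operatorname{opt})$ is the least number of rectangles that cover all feasible scenarios, such that each rectangle has integer functions $\mu,\nu$ with
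$$\operatorname{opt}(ab)=\mu(a)+\nu(b)\quad\text{for all feasible $ab$ in the rectangle.}$$
For a formula $\varphi$ and a clique-width expression $\mathcal E$, let $\sigma$ be the maximum of $1$ and all numbers $\operatorname{sep}_A(\operatorname{opt})$. Here $\operatorname{opt}$ ranges over the optimality atoms of $\varphi$, including nested ones, and $A$ ranges over the vertex sets of the subexpressions of $\mathcal E$.

**Theorem 1 (main theorem).** There are a computable function $g$ and an algorithm with the following property. Given an $\mathsf{OptCMSO}_1$ formula $\varphi$, a $w$-expression $\mathcal E$ of a graph, and the objectives, it runs in time
$$g(|\varphi|,w,\sigma)\cdot|\mathcal E|.$$
It decides whether $\varphi$ has a satisfying assignment, counts these assignments, and finds one that minimizes a given objective. The algorithm is not given $\sigma$ or any rectangle cover.

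An atom with no external variables has only one scenario. Hence $\sigma=1$ for all of Gima's formulas, and Theorem 1 contains his two main theorems.

The parameter is exact for dynamic programming. Any automaton that recognizes an atom along $\mathcal E$ needs at least $\operatorname{sep}_A(\operatorname{opt})$ states at the cut $A$ (Lemma 9).

In general $\sigma$ depends on $\mathcal E$, and we do not search for the best expression. In the following cases, however, every expression works. Call a family of scenarios *$k$-free* if, for every $A\subseteq V$, it contains no rectangle $P\times P'$ with $|P|,|P'|\ge k$.

**Corollary 2.** Suppose each optimality atom of $\varphi$ is of one of the following kinds.

- **(a)** It has no external variable, or a single external element variable.
- **(b)** Its feasible scenarios form a $k$-free family.
- **(c)** Its function $\operatorname{opt}$ takes at most $k$ finite values.
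- **(d)** In $\mathsf{OptCMSO}_2$, with an unrestricted external vertex set $X$, it says "$Y$ is a minimum dominating set of $G-X$", or "$Y$ is a smallest vertex set of $G-X$ with $G-X-Y\in\mathcal H$". Here $\mathcal H$ is a nonempty $\mathsf{CMSO}_2$-definable class closed under induced subgraphs and disjoint unions.
- **(e)** It says "$P$ is a shortest path from $u$ to $v$", and the cycle-basis length is at most $k$.

Then $\sigma$ is bounded by a computable function of $|\varphi|$, $w$ and $k$.

So the tasks of Theorem 1 take time $O(n^{1+o(1)}+m)$ for $\mathsf{OptCMSO}_1$ on bounded clique-width, and time $O(n)$ for $\mathsf{OptCMSO}_2$ on bounded treewidth. The hidden factors depend only on $|\varphi|$, $k$ and the width. The drop from $n^2$ is due to known decomposition algorithms [7, 8]; our contribution is the larger logic.

Case (a) has the same parameters as Gima's theorem and allows arbitrary weights, ranks and nesting. It covers atoms such as "$Y$ is a lightest cycle through $x$", or "$Y$ is a shortest path between two fixed terminals that avoids the edge $x$". It is strictly more expressive than Gima's logic (Proposition 10).

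Case (e) recovers the shortest-path theorem of [5] by a different proof.

Case (d) applies to the problem of deleting the fewest vertices so that the remaining graph has a unique minimum vertex cover. Fioravantes et al. [9] showed that this problem is in XP by treewidth, and FPT by treewidth plus maximum degree. It asks to minimize $|X|$ subject to "exactly one $Y$ is a minimum vertex cover of $G-X$". By (d), **it is solvable in time $g(\mathrm{tw})\cdot n$.**

Case (b) is best possible among definable restrictions on the scenarios. Let $\gamma(\bar X)$ be a $\mathsf{CMSO}_1$ formula, and let $\gamma(G)$ be the family it defines in $G$. A formula is *$\gamma$-guarded* if each of its atoms with external variables has the form $\bar Y\in\operatorname{Argmin}_f(\gamma(\bar X)\wedge\beta\mid\bar X)$. It may use additional colours.

**Theorem 3 (dichotomy).** Fix $\gamma$ and $w$, and consider graphs given by a $w$-expression $\mathcal E$.

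1. If there is a $k$ such that $\gamma(G)$ is $k$-free for all these graphs, then $\gamma$-guarded model checking takes time $g(|\varphi|)\cdot|\mathcal E|$.
2. Otherwise, for every $i\ge1$, some fixed $\gamma$-guarded sentence has a $\Sigma_i^{\mathrm P}$-hard model-checking problem, even with weights in $\{0,\dots,n\}$.

In particular, (a) cannot be extended to two external element variables unless $\mathrm P=\mathrm{NP}$. Section 7 also answers Gima's question on min-max-min problems.

### 1.4 Method and credit

Gima's algorithm computes one table of optimum values at each node. With external variables there is one table per scenario, and there may be exponentially many scenarios. We instead *learn* an automaton for the atom. The key fact is that a candidate automaton can be checked against all scenarios by inspecting boundedly many extremal ones (Lemma 8).

Refinement by counterexamples is due to Angluin [10], and the hybrid step is in the spirit of Rivest and Schapire [11]. Upper and lower weight bounds per state also appear in [6], and in the construction of decision diagrams for a single linear inequality [12]. The estimates for (d) are of the kind used for finite integer index [13].

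## 2. Automata on a layout

A *layout* of $V$ is a rooted binary tree $T$ with leaf set $V$. Let $V_t$ be the set of leaves below a node $t$. When $t$ is an inner node, we call its children $1$ and $2$. Juxtaposition denotes the union of maps with disjoint domains.

A *$T$-automaton* over a finite alphabet $\Sigma$ consists of:

- a finite state set $Q_t$ for each node;
- a map $\Sigma\to Q_t$ for each leaf;
- a map $\delta_t\colon Q_1\times Q_2\to Q_t$ for each inner node;
- a set of accepting root states.

Bottom-up evaluation gives maps $\alpha_t\colon\Sigma^{V_t}\to Q_t$. The *width* is $\max_t|Q_t|$. These automata are essentially the tree decision diagrams of [14].

For $R\subseteq\Sigma^V$ and $z\in\Sigma^A$, the *residual* of $z$ is $\{z^\circ\in\Sigma^{V\setminus A}:zz^\circ\in R\}$. Let $\operatorname{idx}_A(R)$ be the number of distinct residuals. Assignments with the same state have the same residual. So every $T$-automaton for $R$ has $|Q_t|\ge\operatorname{idx}_{V_t}(R)$.

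Now let $\Sigma=\Xi\times\Upsilon$, where $\Xi$ is the alphabet of scenarios and $\Upsilon$ that of solutions. Put $Z_t=\Xi^{V_t}\times\Upsilon^{V_t}$. The weight $f(z)$ of a partial assignment is the sum over its domain.

**Theorem 4 (compilation).** Suppose we are given an objective $f$ and a $T$-automaton of width $q$ accepting $B\subseteq\Sigma^V$. Let
$$R=\{(x,y)\in B: f(x,y)\le f(x,y')\text{ whenever }(x,y')\in B\},$$
and let $r=\max_t\operatorname{idx}_{V_t}(R)$. Without knowing $r$, we can compute a $T$-automaton for $R$ of width at most $qr$, in time $2^{O(qr)}|\Sigma|^{O(1)}|V|$.

## 3. Proof of Theorem 4

Throughout this section, $Q_t,\delta_t,\alpha_t$ belong to the given automaton for $B$.

### 3.1 Tests

A *test* at $t$ is a map $c\colon Q_t\to\mathbb Z\cup\{\infty\}$. For $z=(x,y)\in Z_t$, define
$$\operatorname{cost}_c(z)=f(z)+c(\alpha_t(z)),\qquad m_c(x)=\min_{y'}\operatorname{cost}_c(x,y').$$
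We say that $z$ *passes* $c$ if $\operatorname{cost}_c(z)=m_c(x)<\infty$. Otherwise $z$ *fails* $c$.

The test $c$ is *genuine* if there is an $x^\circ\in\Xi^{V\setminus V_t}$ such that, for all $z\in Z_t$,
$$c(\alpha_t(z))=\min\{f(x^\circ,y^\circ): y^\circ\in\Upsilon^{V\setminus V_t},\ z\,(x^\circ,y^\circ)\in B\}.$$

At the root, let $c_0$ be $0$ on accepting states and $\infty$ elsewhere. This test is genuine, and $z$ passes it exactly when $z\in R$.

**Lemma 5.** Assignments in $Z_t$ with the same residual with respect to $R$ pass the same genuine tests.

*Proof.* Let $x^\circ$ witness that $c$ is genuine, and let $z=(x,y)$. Then $\operatorname{cost}_c(z)$ is the least weight of a member of $B$ of the form $z\,(x^\circ,y^\circ)$. Hence $m_c(x)=\operatorname{opt}(xx^\circ)$. So $z$ passes $c$ exactly when $z\,(x^\circ,y^\circ)\in R$ for some $y^\circ$. This depends only on the residual. ∎

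Let $c$ be a test at an inner node $t$, and let $x_2\in\Xi^{V_2}$. Define a test at child $1$ by
$$c[x_2](p)=\min_{y_2}\Big(f(x_2,y_2)+c\big(\delta_t(p,\alpha_2(x_2,y_2))\big)\Big).$$
If $c$ is genuine with witness $x^\circ$, then $c[x_2]$ is genuine with witness $x_2x^\circ$. Tests $c[x_1]$ at child $2$ are defined symmetrically.

**Lemma 6.** Let $z_2=(x_2,y_2)$, and suppose $\alpha_1(z_1)=\alpha_1(z_1')$. If $z_1z_2$ passes $c$ and $z_1'z_2$ fails $c$, then $z_1$ passes $c[x_2]$ and $z_1'$ fails $c[x_2]$. The symmetric statement holds for child $2$.

*Proof.* For every $u=(x_1,y_1)\in Z_1$,
$$\operatorname{cost}_c(uz_2)\ \ge\ \operatorname{cost}_{c[x_2]}(u)\ \ge\ m_{c[x_2]}(x_1)\ =\ m_c(x_1x_2).$$
So $uz_2$ passes $c$ exactly when $u$ passes $c[x_2]$ and the first inequality is an equality. Subtracting $f(u)$ shows that this equality depends only on $\alpha_1(u)$ and $z_2$. It holds for $u=z_1$, hence also for $u=z_1'$. The claim follows. ∎

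### 3.2 Representative scenarios

A *classifier* at $t$ is a map $h\colon Z_t\to S$, with $S$ finite, such that $\alpha_t(z)$ is a known function of $h(z)$. We call $h(z)$ the *class* of $z$. For a test $c$, write $c(s)$ for its value on the state determined by the class $s$.

The *profile* of $x\in\Xi^{V_t}$ is $\Pi(x)=\{h(x,y):y\in\Upsilon^{V_t}\}$. For $s\in\Pi(x)$, put
$$\operatorname{lo}_x(s)=\min\{f(x,y):h(x,y)=s\},\qquad \operatorname{hi}_x(s)=\max\{f(x,y):h(x,y)=s\}.$$
The *table* of $x$ is $(\Pi(x),\operatorname{lo}_x,\operatorname{hi}_x)$.

A set $W\subseteq\Xi^{V_t}$ *represents* $h$ if, for every $x\in\Xi^{V_t}$ and all $s,s'\in\Pi(x)$, some $x^*\in W$ satisfies
$$\Pi(x^*)=\Pi(x),\qquad \operatorname{lo}_{x^*}(s')-\operatorname{hi}_{x^*}(s)\le \operatorname{lo}_x(s')-\operatorname{hi}_x(s).\tag{1}$$
We call $x^*$ a *witness for $(x,s,s')$*. The algorithm stores only the tables of the members of $W$.

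**Lemma 7.**

1. If $W$ represents $h$, then so does some subset of size at most $2^{|S|}|S|^2$.
2. If $W_1,W_2$ represent classifiers $h_1,h_2$ at the children of $t$, then $W_1\times W_2$ represents the classifier $z_1z_2\mapsto(h_1(z_1),h_2(z_2))$.
3. If $W$ represents $h$, and $\pi\circ h$ is a classifier, then $W$ represents $\pi\circ h$.

In each case the new tables are computable from the old ones in polynomial time.

*Proof.* For part 1, consider each profile and each pair $s,s'$ in it. Keep a member of $W$ with that profile that minimizes $\operatorname{lo}(s')-\operatorname{hi}(s)$.

For part 2, we have $\Pi(x_1x_2)=\Pi(x_1)\times\Pi(x_2)$, and both $\operatorname{lo}$ and $\operatorname{hi}$ add over the two sides. Choose a witness on each side and add the two inequalities.

For part 3, the new profile of $x$ is $\pi(\Pi(x))$. The new $\operatorname{lo}$ and $\operatorname{hi}$ are the minimum and maximum of the old ones over a fibre of $\pi$. Given $x$ and two new classes, choose old classes $s,s'$ that attain the relevant maximum and minimum for $x$. An old witness for $(x,s,s')$ has the right new profile. Passing to fibres can only decrease its $\operatorname{lo}$ and increase its $\operatorname{hi}$, so (1) still holds. ∎

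Fix a test $c$ and a set $W$ representing $h$. Call a class $s$ *good* if some $(x,y)$ of class $s$ with $x\in W$ passes $c$. Call it *bad* if some such assignment fails $c$.

Both properties can be read from the tables, because $m_c(x)=\min_{s\in\Pi(x)}(\operatorname{lo}_x(s)+c(s))$. A scenario $x\in W$ with $s\in\Pi(x)$ makes $s$

- good exactly when $\operatorname{lo}_x(s)+c(s)=m_c(x)<\infty$;
- bad exactly when $c(s)=\infty$ or $\operatorname{hi}_x(s)+c(s)>m_c(x)$.

**Lemma 8 (certification).** Suppose no class is both good and bad. Then an arbitrary $z\in Z_t$ passes $c$ if and only if $h(z)$ is good.

*Proof.* Let $z=(x,y)$ and $s=h(z)$. Some member of $W$ has profile $\Pi(x)$, so each class in $\Pi(x)$ is good or bad.

Suppose $s$ is good, so that $c(s)<\infty$. Let $s'\in\Pi(x)$, and let $x^*$ be a witness for $(x,s,s')$. Since $s$ is not bad,
$$\operatorname{hi}_{x^*}(s)+c(s)\le \operatorname{lo}_{x^*}(s')+c(s').$$
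By (1), the same inequality holds with $x$ in place of $x^*$. As $s'$ was arbitrary, $\operatorname{cost}_c(z)\le m_c(x)$. So $z$ passes.

Suppose $s$ is bad. If $c(s)=\infty$, then $z$ fails. Otherwise, a member of $W$ with profile $\Pi(x)$ has finite $m_c$, so $\Pi(x)$ contains a good class $s_0$. Let $x^*$ be a witness for $(x,s_0,s)$. Since $s_0$ is not bad and $s$ is not good,
$$\operatorname{hi}_{x^*}(s_0)+c(s_0)=m_c(x^*)<\operatorname{lo}_{x^*}(s)+c(s).$$
By (1),
$$m_c(x)\le\operatorname{hi}_x(s_0)+c(s_0)<\operatorname{lo}_x(s)+c(s)\le\operatorname{cost}_c(z).$$
So $z$ fails. ∎

### 3.3 The algorithm

Each node $t$ keeps a list $C_t$ of genuine tests, initially empty. The list defines a classifier
$$h_t(z)=\big(\alpha_t(z),\ \text{the outcomes of $z$ on the tests in $C_t$}\big).$$
The node also stores:

- the image $S_t$ of $h_t$;
- the tables of a set $W_t$ representing $h_t$, pruned by Lemma 7(1);
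- a map $\eta_t$ with $h_t(z_1z_2)=\eta_t(h_1(z_1),h_2(z_2))$, or, at a leaf, the map $h_t$ itself.

Call $t$ *consistent* if these data are correct at $t$ and at all its descendants. Initially $h_t=\alpha_t$. We make all nodes consistent bottom-up, starting from $W_t=\Xi$ at the leaves and using Lemma 7.

The procedure $\mathrm{Add}(t,c)$ takes a consistent node and a genuine test. It appends $c$ to $C_t$, changes data only in the subtree of $t$, and leaves $t$ consistent. At a leaf it recomputes the data by brute force. At an inner node it works as follows.

1. Form $h=(h_1,h_2)$ and the tables of $W=W_1\times W_2$. If no class is both good and bad for $c$, go to step 4.
2. Take a class $(s_1,s_2)$ made good by $x_1x_2\in W$ and made bad by $x_1'x_2'\in W$. Let $z_i$ be a lightest assignment with scenario $x_i$ and class $s_i$. Let $z_i'$ be a heaviest assignment with scenario $x_i'$ and class $s_i$. Then $z_1z_2$ passes $c$ and $z_1'z_2'$ fails $c$.
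3. If the hybrid $z_1'z_2$ fails $c$, call $\mathrm{Add}(1,c[x_2])$. Otherwise call $\mathrm{Add}(2,c[x_1'])$. Return to step 1.
4. Append $c$ to $C_t$, and recompute $\eta_t$, $S_t$ and $W_t$.

Steps 2 and 3 need only tables. The hybrid has class $(s_1,s_2)$ and weight $\operatorname{hi}_{x_1'}(s_1)+\operatorname{lo}_{x_2}(s_2)$, and its scenario $x_1'x_2$ lies in $W$. This determines its outcome. The test $c[x_2]$ is computed from $\operatorname{lo}_{x_2}$, and $c[x_1']$ from $\operatorname{lo}_{x_1'}$.

In step 4, the outcome of every test in $C_t$ is a function of $h$. For $c$ this is Lemma 8. For older tests it held before the call, and $h_1,h_2$ have since only been refined. So, for each test in $C_t$, no class is both good and bad, and Lemma 8 identifies the passing classes. This gives $\eta_t$ and $S_t$. Parts 3 and 1 of Lemma 7 then give $W_t$. Thus $t$ is consistent again.

The algorithm makes the single outer call $\mathrm{Add}(\text{root},c_0)$. Afterwards, the sets $S_t$ and maps $\eta_t$ form a $T$-automaton. If we accept the root classes that pass $c_0$, it recognizes $R$.

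**Termination and running time.** Partition $Z_t$ by the outcomes of the tests in $C_t$. All tests are genuine, so by Lemma 5 this partition always has at most $r$ blocks. In particular, $|S_t|\le qr$ at all times.

Consider a call to child $i$ in step 3. The assignments $z_i,z_i'$ have the same class, so they agree on all tests currently in $C_i$. By Lemma 6, the new test separates them. Each call therefore strictly refines the partition at that child.

By induction on the height of the node, every call terminates. Each non-root node receives at most $r-1$ calls during the entire run. Every execution of step 1 either leads to a recursive call or ends its own call. So step 1 is executed $O(r|V|)$ times in total.

Since $|W_t|\le2^{qr}(qr)^2$, each step costs $2^{O(qr)}$, apart from recursive calls. Leaves contribute an extra factor $|\Sigma|^{O(1)}$. Every stored finite weight is a sum of at most $|V|$ input weights, so the numbers stay small. This proves Theorem 4. ∎

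## 4. Separability, and the proof of Theorem 1

**Lemma 9.** In the setting of Theorem 4, let $A=V_t$.

1. $\operatorname{sep}_A(\operatorname{opt})\le\operatorname{idx}_A(R)\le2^{q\cdot\operatorname{sep}_A(\operatorname{opt})}$.
2. If the feasible scenarios form a $k$-free family, then $\operatorname{sep}_A(\operatorname{opt})\le qk$.
3. Suppose $k$ rectangles cover the feasible scenarios, and on each of them $\operatorname{opt}(ab)-\mu(a)-\nu(b)$ takes at most $\lambda$ finite values, for suitable integer functions $\mu,\nu$. Then $\operatorname{sep}_A(\operatorname{opt})\le k\,2^{q\lambda}$.

*Proof.* Grouping by the state at $t$ writes $B$ as a union of at most $q$ rectangles of assignments. We use the following observation.

> (∗) Let $K$ be a rectangle of scenarios, and let $\mu,\nu$ be integer functions on its sides. Among the members $(ab,y)$ of $B$ with $ab\in K$, those that minimize $f(ab,y)-\mu(a)-\nu(b)$ form a union of at most $q$ rectangles.

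To see this, restrict each of the $q$ rectangles of $B$ to the scenarios in $K$. The result is a rectangle. The function being minimized is a sum of one function of each side, so its minimizers on this rectangle again form a rectangle. Keep those rectangles that attain the overall minimum.

*Part 1.* Suppose $\operatorname{opt}=\mu+\nu$ on the feasible scenarios of $K$. Then the minimizers in (∗) are exactly the members of $R$ with scenario in $K$. Hence $R$ is a union of at most $q\cdot\operatorname{sep}_A(\operatorname{opt})$ rectangles. The residual of $z$ is determined by which of these have $z$ in their first side. This gives the upper bound.

For the lower bound, let $N$ be a nonempty residual, and let $L$ be the set of assignments with residual $N$. The rectangles $L\times N$ lie in $R$ and cover it. So their projections to scenarios cover all feasible scenarios. For each scenario $a$ occurring in $L$, choose $z_a\in L$ with that scenario. Choose $z_b\in N$ likewise. Then $z_az_b\in R$, so $\operatorname{opt}(ab)=f(z_a)+f(z_b)$ on the projected rectangle.

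*Part 2.* Projecting the rectangles of $B$ writes the feasible family as a union of at most $q$ rectangles. Each has a side of size less than $k$. It therefore splits into fewer than $k$ single rows or single columns. On a single row or column, every function has the form $\mu+\nu$.

*Part 3.* We show by induction on $\lambda$ that, for one such rectangle $K$, at most $2^{q\lambda}-1$ rectangles suffice. For $\lambda=0$ there is nothing to cover.

For $\lambda\ge1$, consider the scenarios of $K$ where $\operatorname{opt}-\mu-\nu$ takes its least finite value. By (∗) they form a union of at most $q$ rectangles. On each of these, $\operatorname{opt}$ is $\mu+\nu$ plus a constant.

The rest of $K$ is a union of at most $2^q$ rectangles: group the rows by which of the $q$ rectangles they meet. Each of these carries at most $\lambda-1$ finite values. The total is at most
$$q+2^q\big(2^{q(\lambda-1)}-1\big)\le2^{q\lambda}-1.\qquad ∎$$

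**Proof of Theorem 1.** Suppressing the unary operations of $\mathcal E$ gives a layout $T$. By induction, we build a $T$-automaton for each subformula, of width bounded by a computable function of $|\varphi|$, $w$ and $\sigma$.

- Inclusion, colour, singleton and modular counting atoms have obvious automata.
- For adjacency between $X$ and $Y$, record the labels occurring in $X$, the labels occurring in $Y$, and whether an edge between them has been created. This needs $2\cdot4^w$ states, and the transitions are read from $\mathcal E$.
- For Boolean connectives, use products and complementation.
- For an existential quantifier, use the subset construction.
- For an optimality atom, let $q$ be the width already obtained for $\beta$. By Lemma 9(1), $r\le2^{q\sigma}$. Apply Theorem 4.

Each construction takes time linear in $|\mathcal E|$, with a computable factor depending on $|\varphi|$, $w$ and $\sigma$.

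Finally, compute bottom-up, for each state of the automaton for $\varphi$, the number of assignments reaching it and their least weight. Backtracking yields an optimal assignment. ∎

## 5. Proof of Corollary 2

We use induction on the nesting of atoms. For an atom with body $\beta$, the induction hypothesis and the proof of Theorem 1 bound the width $q$ of an automaton for $\beta$. So it suffices to verify the hypothesis of part 2 or part 3 of Lemma 9, with bounded constants, at each cut $A=V_t$.

Vertices with the same label in the subexpression at $t$ have the same neighbours outside $A$. Hence the edges crossing the cut split into at most $w$ complete bipartite graphs, which we call *bicliques*.

**Cases (a), (b), (c).** The family of singletons is $2$-free. Indeed, if both sides of a rectangle have two members, then both contain a nonempty set, and their union is not a singleton. A family with one scenario is also $2$-free. So (a) and (b) follow from Lemma 9(2). Unfolding a ranked operator only shrinks the feasible family, so ranks are allowed in both cases. Case (c) is Lemma 9(3) with one rectangle and $\mu=\nu=0$.

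**Case (d).** Here $\mathcal E$ builds the incidence graph. That graph has no $4$-cycle, so each biclique is a star. For each star, put its centre into a set $S$ if the centre is a vertex of $G$. If the centre is an edge of $G$, put both its ends into $S$.

Then $|S|\le2w$, and every crossing incidence has its vertex in $S$. An edge of $G$ with one end in $A$ and the other outside has a crossing incidence. So $G-S$ has no edge between the two sides.

Let $\tau$ be the vertex-deletion distance to $\mathcal H$. Then
$$\tau(G-X-S)\le\tau(G-X)\le\tau(G-X-S)+|S|.$$
By the closure properties of $\mathcal H$, the left-hand term is a function of $X\cap A$ plus a function of $X\setminus A$. So Lemma 9(3) applies with one rectangle and $\lambda=2w+1$.

For domination, fix $X\cap S$. This splits the scenarios into at most $4^w$ rectangles. Let $d(X)$ be the least size of a set $D\subseteq V(G)\setminus(X\cup S)$ such that $D\cup(S\setminus X)$ dominates $G-X$. Then $d(X)\le\operatorname{opt}(X)\le d(X)+|S|$. On each rectangle the two sides of $D$ are chosen independently, so $d$ has the form $\mu+\nu$. Lemma 9(3) applies again.

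**Case (e).** The atom minimizes $|P|$ over connected sets $P$ containing $u$ and $v$. So $\operatorname{opt}=\operatorname{dist}(u,v)+1$. The scenarios with $u,v$ on the same side lie in a single row or a single column. By symmetry, it remains to treat $u\in A$ and $v\notin A$.

Call two bicliques *close* if their vertex sets are at distance at most $k$. The transitive closure of this relation groups the crossing edges into at most $w$ classes $E_j$. Each biclique has diameter at most $2$. So all ends of edges of one class are within distance $w(k+2)$ of each other.

A cycle of length at most $k$ has an even number of crossing edges, all in one class. It therefore meets each $E_j$ evenly. These cycles generate the cycle space, so every cycle meets $E_j$ evenly. Hence $E_j$ is the set of edges leaving some vertex set $U_j$.

Split the pairs $(u,v)$ into at most $4^w$ rectangles, according to the membership of $u$ and $v$ in the sets $U_j$. Suppose a rectangle contains a pair joined by a path. The path has an odd number of crossing edges, hence an odd number in some $E_j$. So $U_j$ separates that pair, and therefore every pair in the rectangle.

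Fix an end $p$ of an edge of $E_j$. For every feasible pair in the rectangle, a shortest path uses an edge of $E_j$. Therefore
$$0\le\operatorname{dist}(u,p)+\operatorname{dist}(p,v)-\operatorname{dist}(u,v)\le2w(k+2).$$
Apply Lemma 9(3) with $\mu=\operatorname{dist}(\cdot,p)$ and $\nu=\operatorname{dist}(p,\cdot)$, replacing infinite values by $0$. For $\mathsf{OptCMSO}_2$, use this argument on the incidence graph, where distances and cycle lengths double.

**Running times.** Korhonen and Sokołowski [7] compute a $(2^{\rho+1}-1)$-expression of a graph of rank-width at most $\rho$ in time $O_\rho(n^{1+o(1)})+O(m)$. Rank-width is at most clique-width.

If $G$ has bounded treewidth, its incidence graph has bounded treewidth and $O(n)$ vertices. Bodlaender's algorithm [8] and the standard conversion [15] then give an expression of bounded width in linear time. In both settings, apply Theorem 1. ∎

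## 6. Proof of Theorem 3

Part 1 follows from Corollary 2(a,b) and Theorem 1, because the feasible scenarios of a guarded atom lie in $\gamma(G)$.

For part 2, order the vertices of a $w$-expression by the left-to-right order of its leaves. A *ladder* consists of a $w$-expression of a graph $G$, a scenario $x^0\in\Xi^V$, and sets $A\subseteq V$, $D\subseteq A$ and $D'\subseteq V\setminus A$, with the following property.

> For every $(u,v)\in D\times D'$, some $x\in\gamma(G)$ first differs from $x^0$ inside $A$ at $u$, and first differs from $x^0$ outside $A$ at $v$.

Its *order* is $\min(|D|,|D'|)$.

**Step 1: ladders have unbounded order.** Given $N$, the hypothesis provides a graph $G$, a set $A$, and a rectangle $P\times P'\subseteq\gamma(G)$ with $|P|,|P'|\ge|\Xi|^N$. Note that $|\Xi|\ge2$.

Scan $A$ in order, maintaining the subfamily of $P$ that agrees with $x^0$ so far. At a vertex $u$, let $x^0(u)$ be the most frequent letter in the subfamily. Put $u$ into $D$ if the subfamily is not constant at $u$.

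The subfamily shrinks only at vertices of $D$, each time by a factor of at most $|\Xi|$. It ends with one member, so $|D|\ge N$. Each $u\in D$ is the first difference of some member of $P$. Treat $P'$ in the same way to obtain $D'$. Since $P\times P'\subseteq\gamma(G)$, this gives a ladder.

**Step 2: a ladder of order at least $N$ can be built in time polynomial in $N$.** View ladders as terms with annotated leaves, over a fixed finite alphabet. Adjacency and the leaf order are MSO-definable in the term. So being a ladder is CMSO-definable, and ladders form a regular tree language [15].

The prefix notations of these terms form a context-free language. By Parikh's theorem [16], the set of triples $(\text{term size},|D|,|D'|)$ is a finite union of sets $b+\mathbb Np_1+\dots+\mathbb Np_j$, with nonnegative integer vectors.

By Step 1, the last two coordinates are both unbounded in one of these sets. The point $b+N(p_1+\dots+p_j)$ then corresponds to a ladder of size $O(N)$ and order at least $N$. We find one by dynamic programming, storing one term for each reachable combination of tree-automaton state, size, $|D|$ and $|D'|$.

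**Step 3: comparing weights.** Mark $A$, $D$, $D'$ and $x^0$ by colours. Let $\operatorname{pos}(v)$ be the position of $v$ in the order, used as a weight. Define $\operatorname{First}(\bar X,u)$ as
$$\{u\}\in\operatorname{Argmin}_{\operatorname{pos}}\big(\gamma(\bar X)\wedge\text{“$Y=\{y\}$, $y\in A$, and $\bar X$ differs from $x^0$ at $y$”}\mid\bar X\big).$$
Define $\operatorname{First}'$ in the same way with $y\notin A$.

Let $\theta(\bar X,Y)$ say that $\gamma(\bar X)$ holds, and that $Y=\{y\}$ with $\operatorname{First}(\bar X,y)$ or $\operatorname{First}'(\bar X,y)$. For a vertex weight $\omega$, define $\operatorname{Eq}_\omega(u,v)$ as
$$\exists\bar X\,\Big(\operatorname{First}(\bar X,u)\wedge\operatorname{First}'(\bar X,v)\wedge\{u\},\{v\}\in\operatorname{Argmin}_\omega(\theta\mid\bar X)\Big).$$
These formulas are $\gamma$-guarded.

For $(u,v)\in D\times D'$, some $\bar X$ satisfies the first two conjuncts. For any such $\bar X$, the only solutions of $\theta$ are $\{u\}$ and $\{v\}$. Hence $\operatorname{Eq}_\omega(u,v)$ holds exactly when $\omega(u)=\omega(v)$.

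**Step 4: the reduction.** Consider quantified Boolean formulas with $i$ alternating blocks, starting with $\exists$. Their truth problem is $\Sigma_i^{\mathrm P}$-hard with a 3CNF matrix for odd $i$, and with a 3DNF matrix for even $i$ [17]. We call the terms of a DNF clauses too.

Given an instance with at most $N$ variables and at most $N$ clauses, build a ladder of order at least $N$. Assign distinct vertices of $D$ to the variables and distinct vertices of $D'$ to the clauses. Use colours to mark these vertices, the block of each variable, and the three signs in each clause.

For $j=1,2,3$, define a weight $\omega_j$. A variable vertex gets the index of its variable. A clause vertex gets the index of its $j$-th variable. All other vertices get $0$.

On variable and clause vertices, $\operatorname{Eq}_{\omega_j}(u,v)$ now says that $u$ is the $j$-th variable of $v$. Truth of the instance is therefore expressed by a fixed sentence, with one set quantifier for each block. ∎

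## 7. Strictness, and a question of Gima

**Proposition 10.** On weighted graphs, one external element variable strictly increases expressive power.

*Proof.* Consider edgeless graphs with a vertex weight $\omega$ and one marked vertex $v$. The atom
$$\{x\}\in\operatorname{Argmin}_\omega\big(Y=\{x\}\vee Y=\{v\}\mid x\big)$$
says that $\omega(x)\le\omega(v)$. So we can express that the number of such $x$ is even.

We show that no sentence without external variables expresses this. We even allow it all objectives $\sum_u\big(a(z(u))\,\omega(u)+b(z(u))\big)$ with fixed functions $a,b$.

Give the unmarked vertices the weights $1,\dots,N$, and let $\lambda=\omega(v)$ vary over $\mathbb Z$. Our property changes its truth value $N$ times. We claim that, for each formula without external variables, $\mathbb Z$ splits into a number of intervals independent of $N$, on each of which the set of satisfying assignments is constant.

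Ordinary atoms need one interval. Connectives and quantifiers preserve the claim, by taking common refinements. For an optimality atom, take an interval on which the solution set of its body is constant. Group the solutions by their letter at $v$.

Within a group, the minimizers do not depend on $\lambda$, and the minimum is an affine function of $\lambda$. There are boundedly many groups, so the relative order of these functions changes boundedly often. This proves the claim. Taking $N$ large proves the proposition. ∎

Finally, Gima [1] asks whether problems of the form
$$\exists X\,\big(|X|\le k_1\wedge\forall Y\,(|Y|\le k_2\to\exists Z\,(|Z|\le k_3\wedge\psi(X,Y,Z)))\big)$$
are in XP, parameterized by clique-width and the $\mathsf{MSO}_1$ formula $\psi$. They are not, unless $\mathrm P=\mathrm{NP}$. The last two quantifiers can impose two comparisons on $|Y|$, a source of hardness identified in [6].

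**Proposition 11.** For a fixed $\psi$, this problem is NP-hard on coloured trees of depth three.

*Proof.* Take a 3CNF formula with variables $x_1,\dots,x_N$. The root has one child per clause. Each clause vertex has one child per literal, coloured by its sign. An occurrence of $x_i$ gets $i$ leaves, and an occurrence of $\neg x_i$ gets $N+1-i$ leaves. Let $k_1$ be the number of clauses, $k_2=N+1$ and $k_3=N$.

The formula $\psi$ requires two things:

- $X$ is a set of literal vertices that contains a child of every clause vertex.
- If $Y$ is the set of all leaves below one positive and one negative member of $X$, then $Z=Y$.

Suppose $X$ satisfies the first requirement. If $Y$ is not of the described form, then $Z=\varnothing$ works. If $Y$ comes from $x_i$ and $\neg x_j$, then $|Y|=N+1+i-j$. Such a $Y$ violates the condition exactly when $N<|Y|\le N+1$, that is, when $i=j$. So the instance is positive exactly when one can choose a literal in every clause with no complementary pair. ∎
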